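\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cut}{\operatorname{Cut}}
\newcommand{\CD}{\operatorname{CD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Weighted Ricci curvature in all effective dimensions]{Weighted Ricci curvature in all effective dimensions: displacement convexity, stability and flexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

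\begin{abstract}
For every $N\in(-\infty,\infty]$, we characterize an arbitrary continuous lower bound on the $N$-weighted Ricci curvature of an $n$-manifold by a convexity of entropies on the Wasserstein space. If $N\notin(1,n)$, the distortion coefficients can be chosen free of derivatives of the weight, and the bound is closed under a non-collapsed form of measured Gromov-Hausdorff convergence. If $N\in(1,n)$, the opposite holds: every closed weighted manifold is a limit, in the same sense, of weighted manifolds whose $N$-weighted Ricci curvature tends to $+\infty$. In this range, therefore, positive curvature is topologically unobstructed, and no stable curvature-dimension condition exists.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to solve the problem of characterizing lower bounds on the $N$-weighted Ricci curvature by displacement convexity for all values of $N$, and to determine for which $N$ such a bound survives passage to a limit.

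Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq2$ with distance $d$. Let $f\in C^\infty(M)$ and $m:=e^{-f}\vol$. For $N\in(-\infty,\infty]$, the \textit{$N$-weighted Ricci curvature} of $(M,d,m)$ is
\[
\ric^N_f:=\ric_g+\Hess f+b_N\,df\otimes df,\qquad b_N:=\frac1{n-N}.
\]
Here $b_\infty:=0$. When $N=n$, only constant $f$ are allowed and $b_n:=0$. We write $\ric^N_{g,f}$ when the metric varies. For a continuous function $K$ on $M$, we study the condition
\begin{equation}\label{eq:curv}
\ric^N_f\geq K,
\end{equation}
by which we mean $\ric^N_f\geq Kg$ as quadratic forms.

For constant $K$ and $N\in[n,\infty]$, the characterization of \eqref{eq:curv} by convexity of entropies goes back to von Renesse and Sturm \cite{RS}, Sturm \cite{St1}, \cite{St2}, and Lott and Villani \cite{LV1}, \cite{LV2}. It underlies the condition $\CD(K,N)$, whose basic feature is stability under measured Gromov-Hausdorff convergence. Ketterer \cite{K} allowed $K$ to vary. Ohta \cite{O1}, \cite{O2} treated constant $K$ for $N\leq0$, and stability for $N<0$ is studied in \cite{MRS}.

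Sakurai \cite{S} took up the problem for $N\in(0,n)$. He solved it for $N=1$ and the bound $K=(n-1)\kappa e^{-4f/(n-1)}$, $\kappa\in\R$, of Wylie and Yeroshkin \cite{WY}, by twisting the distortion coefficients with $f$. Kuwae and Sakurai \cite{KS} extended this to $N\in(-\infty,1]\cup[n,\infty]$ and to the bounds $K=\mathrm{const}\cdot e^{-4(1-\eps)f/(n-1)}$, with $\eps$ in the $\eps$-range of Lu, Minguzzi and Ohta \cite{LMO} and $\eps\neq0$ unless $N=1,n$. These results do not cover a non-zero constant $K$ when $N\in(0,1]$, nor any bound when $N\in(1,n)$. We treat all of these cases, and we show that the interval $(1,n)$ behaves in a completely different way from its complement.

\subsection{Main results}
Put $p:=1/(n-1)$, so that $b_N>p$ exactly when $N\in(1,n)$. We call $(c,\eps)$ an \textit{admissible pair} if either $(c,\eps)=(p,0)$, or $c\in(0,p)$ and $\eps\in\R$. For such a pair we set
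\begin{equation}\label{eq:parameters}
\nu:=1+\frac1c,\qquad \lambda:=(1-\eps)p,\qquad \theta:=b_N-p+\frac{p^2\eps^2}{p-c},
\end{equation}
where the last fraction is $0$ if $c=p$. An admissible pair with $\theta=0$ exists if and only if $N\notin(1,n)$.

Let $x\in M$, and let $y$ lie outside the cut locus $\cut x$; we allow $y=x$. Let $\gamma:[0,1]\to M$ be the minimal geodesic from $x$ to $y$, and put $f_\gamma:=f\circ\gamma$. Consider the operator
\begin{equation}\label{eq:operator}
L_\gamma u:=\bigl(e^{2\lambda f_\gamma}u'\bigr)'+c\,e^{2\lambda f_\gamma}\bigl(K(\gamma)\,d(x,y)^2-\theta\,(f_\gamma')^2\bigr)u,
\end{equation}
and let $u_\gamma$ solve $L_\gamma u=0$, $u(0)=0$, $u'(0)=1$. For $t\in(0,1)$, the \textit{twisted coefficient} is
\[
\beta_t(x,y):=\left(\frac{u_\gamma(t)}{t\,u_\gamma(1)}\right)^{1/c}
\]
if $u_\gamma>0$ on $(0,1]$, and $\beta_t(x,y):=\infty$ otherwise. When $\theta=0$, it depends only on the values of $f$ along $\gamma$, and not on $df$.

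Let $\mathcal{DC}_\nu$ be the class of continuous convex functions $U:[0,\infty)\to\R$ with $U(0)=0$ for which $\varphi_U(r):=r^\nu U(r^{-\nu})$ is convex on $(0,\infty)$. The function $\varphi_U$ is non-increasing, and $\varphi_U(\infty)$ denotes its limit. Let $P_2^{ac}(M)$ be the set of probability measures $\mu=\rho\,m$ with finite second moment, and put $U_m(\mu):=\int_MU(\rho)\,dm$. The choice $H(r):=\nu r(1-r^{-1/\nu})$ gives the R\'enyi entropy.

\begin{defn}
We say that $(M,d,m)$ has \textit{$(K,N)$-twisted curvature bound} with respect to $(c,\eps)$ if the following holds. For all $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$ in $P_2^{ac}(M)$, all $t\in(0,1)$ and all $U\in\mathcal{DC}_\nu$,
\begin{align}\label{eq:convexity}
U_m(\mu_t)\leq\int_{M\times M}\biggl[(1-t)\,&\varphi_U\biggl(\Bigl(\frac{\beta_{1-t}(y,x)}{\rho_0(x)}\Bigr)^{1/\nu}\biggr)\\
+t\,&\varphi_U\biggl(\Bigl(\frac{\beta_t(x,y)}{\rho_1(y)}\Bigr)^{1/\nu}\biggr)\biggr]d\pi(x,y)\notag
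\end{align}
whenever both sides are defined in $[-\infty,\infty]$. Here $\pi$ is the optimal coupling and $(\mu_t)$ is the $L^2$-Wasserstein geodesic from $\mu_0$ to $\mu_1$. If \eqref{eq:convexity} is required only for $U=H$, we speak of the \textit{$(K,N)$-relaxed twisted curvature bound}.
\end{defn}

Our first theorem places no restriction on $N$ or $K$.

\begin{thm}\label{thm:characterization}
Let $N\in(-\infty,\infty]$, let $K:M\to\R$ be continuous, and fix any admissible pair. Then the following are equivalent:
\begin{enumerate}
\item $\ric^N_f\geq K$;
\item $(M,d,m)$ has $(K,N)$-twisted curvature bound;
\item $(M,d,m)$ has $(K,N)$-relaxed twisted curvature bound.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose that $\theta=0$ and $K=c^{-1}\kappa e^{-4\lambda f}$. In the variable $s=d(x,y)\int_0^te^{-2\lambda f_\gamma}$, the equation $L_\gamma u=0$ becomes $u_{ss}+\kappa u=0$. We then recover the main theorem of \cite{S} for $N=1$ and $(c,\eps)=(p,0)$, and that of \cite{KS} for $c=p\bigl(1-\eps^2\frac{N-n}{N-1}\bigr)$. The pair $(p,0)$ is available for every $N$, so the entropies used in \cite{S} suffice for the whole range. Remark \ref{rem:KS} answers a question of \cite{KS} about $\eps=0$.
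\end{rem}

For $N\in(1,n)$, the coefficients in Theorem \ref{thm:characterization} always involve $df$. It is natural to hope for a better characterization that leads to a condition $\CD(K,N)$ for metric measure spaces. Our second theorem, which is the principal one, shows that there is none.

\begin{defn}
Let $M$ be closed. We say that smooth pairs $(g_i,f_i)$ on $M$ \textit{converge boundedly} to a smooth pair $(g,f)$ if
\begin{enumerate}
\item $C^{-1}g\leq g_i\leq Cg$ and $|f_i-f|\leq C$ for some $C$ independent of $i$;
\item $g_i\to g$ and $f_i\to f$ in measure;
\item the distances $d_i$ of $g_i$ converge uniformly to $d$.
\end{enumerate}
\end{defn}

In this case $m_i:=e^{-f_i}\vol_{g_i}$ tends to $m$ in total variation. In particular, $(M,d_i,m_i)\to(M,d,m)$ in the measured Gromov-Hausdorff sense.

\begin{thm}\label{thm:dichotomy}
Let $M$ be a closed connected manifold of dimension $n\geq2$, and let $K:M\to\R$ be continuous.
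\begin{enumerate}
\item If $N\notin(1,n)$, then the set of pairs $(g,f)$ with $\ric^N_{g,f}\geq K$ is closed under bounded convergence.
\item If $N\in(1,n)$, then this set is dense. More precisely, every smooth pair $(g,f)$ is the bounded limit of pairs with $\ric^N_{g_i,f_i}\geq i$, and the constant $C$ depends only on $n$ and $N$.
\end{enumerate}
\end{thm}

To our knowledge, part (1) is new for $N\in(0,1]$, and part (2) is new for all $n$ and $N$. For $N\notin(1,n)$, a closed manifold with $\ric^N_f>0$ has $\ric^1_f>0$, and hence has finite fundamental group \cite{WY}. This fails as soon as $N$ exceeds $1$.

\begin{cor}\label{cor:universal}
Let $N\in(1,n)$ and $K\in\R$. Every closed $n$-manifold carries a pair $(g,f)$ with $\ric^N_f>K$. Moreover, every compact length space with a Borel probability measure is a measured Gromov-Hausdorff limit of closed weighted $n$-manifolds with $\ric^N_f>K$.
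\end{cor}

Thus a stable condition that follows from \eqref{eq:curv} on $n$-manifolds holds on all compact length spaces. Proposition \ref{prop:failure} shows in addition that, for $N\in(1,n)$, no choice of coefficients in \eqref{eq:convexity} can be bounded below in terms of $n,N,K$, the diameter and $\sup|f|$. In this sense the derivative of $f$ cannot be removed from \eqref{eq:operator}. We do not know whether the convergence of $g_i$ and $f_i$ in Theorem \ref{thm:dichotomy} (2) can be made uniform.

The proof of Theorem \ref{thm:characterization} adapts the Jacobian estimates of \cite{CMS}, \cite{St2}, \cite{S}, \cite{KS}. The idea of defining coefficients by a Sturm-Liouville equation is taken from \cite{K}. For Theorem \ref{thm:dichotomy} (2) we borrow the scheme of Lohkamp's work on \emph{negative} Ricci curvature \cite{L1}, \cite{L2}: one inserts many copies of a local model and spreads their curvature by a conformal change. The key new ingredient is the model itself (Proposition \ref{prop:model}). It is a compactly supported deformation of Euclidean space with $\ric^N_f\geq0$ and with $\ric^N_f>0$ somewhere. For $N\leq1$, such a deformation is excluded by Wylie's splitting theorem \cite{W}.

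\subsection{Organization}
Section \ref{sec:prelim} collects facts on optimal transport and a comparison lemma. Section \ref{sec:key} contains the Jacobian inequality, and Section \ref{sec:convexity} the proof of Theorem \ref{thm:characterization}. The two parts of Theorem \ref{thm:dichotomy} are proved in Sections \ref{sec:stability} and \ref{sec:flexibility}. The latter also contains the consequences for $N\in(1,n)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal transport theory}
We use the following standard results (see \cite{M}, \cite{CMS}, \cite{FG}, and Chapters 8, 11 and 14 of \cite{V}).

\begin{thm}\label{thm:transport}
Let $\mu_0,\mu_1\in P_2^{ac}(M)$. The optimal coupling $\pi$ for the cost $d^2$ and the Wasserstein geodesic $(\mu_t)$ are unique, and $\mu_t=\rho_tm$ is absolutely continuous. There is a locally semi-convex function $\phi$, defined on an open set of full $\mu_0$-measure, such that the maps $F_t:=\exp(t\nabla\phi)$ satisfy $\pi=(F_0\times F_1)_\#\mu_0$ and $\mu_t=(F_t)_\#\mu_0$. For $\mu_0$-almost every $x$:
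\begin{enumerate}
\item $\phi$ is twice differentiable at $x$, the geodesic $t\mapsto F_t(x)$ is minimal on $[0,1]$, and $F_1(x)\notin\cut x$;
\item $t\mapsto(dF_t)_x$ is the Jacobi tensor with initial value the identity and initial derivative $\Hess\phi(x)$, and its determinant is positive on $[0,1]$.
\end{enumerate}
Moreover, for each $t\in[0,1]$ and $\mu_0$-almost every $x$,
\begin{equation}\label{eq:MA}
\rho_0(x)=\rho_t(F_t(x))\,J_t(x),\qquad J_t(x):=e^{f(x)-f(F_t(x))}\det(dF_t)_x.
\end{equation}
\end{thm}

Conversely, suppose that $\phi$ is smooth, is supported in a given compact set, and has sufficiently small $C^2$-norm. Then $\phi$ is $d^2/2$-convex (Theorem 13.5 in \cite{V}). Hence $\exp(\nabla\phi)$ is the optimal map from any $\mu_0\in P_2^{ac}(M)$ to its image.

\subsection{A comparison argument}
Let $Lu=(au')'+ku$ on $[0,1]$, where $a>0$ is $C^1$ and $k$ is continuous. Let $u$ solve $Lu=0$, $u(0)=0$, $u'(0)=1$.

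\begin{lem}\label{lem:comparison}
Let $D\in C^2([0,1])$.
\begin{enumerate}
\item If $D>0$ and $LD\leq0$, then $u>0$ on $(0,1]$.
\item Suppose that $u>0$ on $(0,1]$. Let $\sigma_0,\sigma_1$ be the solutions of $L\sigma=0$ with boundary values $(1,0)$ and $(0,1)$, respectively. Then $\sigma_0,\sigma_1>0$ on $(0,1)$, and there is a function $G>0$ on $(0,1)^2$ such that
\[
D(t)-\sigma_0(t)D(0)-\sigma_1(t)D(1)=-\int_0^1G(t,s)\,LD(s)\,ds.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $a(u'D-uD')$ is positive at $0$, and its derivative $-u\,LD$ is non-negative as long as $u\geq0$. Hence $u/D$ is increasing on $[0,1]$.

(2) We have $\sigma_1=u/u(1)$. The Wronskian $\omega:=a(\sigma_0\sigma_1'-\sigma_0'\sigma_1)$ is the positive constant $a(0)\sigma_1'(0)$. Thus $\sigma_0/\sigma_1$ decreases to $0$ on $(0,1]$, which gives $\sigma_0>0$ on $(0,1)$. The formula is variation of constants, with $G(t,s)=\omega^{-1}\sigma_1(\min\{s,t\})\,\sigma_0(\max\{s,t\})$.
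\end{proof}

Reversing $\gamma$ changes $L_\gamma$ by the substitution $t\mapsto1-t$. So if $L=L_\gamma$ and $u_\gamma>0$ on $(0,1]$, then
\begin{equation}\label{eq:beta sigma}
\beta_t(x,y)=\Bigl(\frac{\sigma_1(t)}t\Bigr)^{1/c},\qquad \beta_{1-t}(y,x)=\Bigl(\frac{\sigma_0(t)}{1-t}\Bigr)^{1/c}.
\end{equation}

\section{Key inequalities}\label{sec:key}

In this section $x$ is a point at which (1) and (2) of Theorem \ref{thm:transport} hold. We write $\gamma(t):=F_t(x)$, $y:=F_1(x)$ and $J_t:=J_t(x)$. Our goal is the following.

\begin{prop}\label{prop:Jacobian}
If $\ric^N_f\geq K$, then for every $t\in(0,1)$ the coefficients below are finite, and
\begin{equation}\label{eq:Jacobian}
J_t^{1/\nu}\geq(1-t)\,\beta_{1-t}(y,x)^{1/\nu}J_0^{1/\nu}+t\,\beta_t(x,y)^{1/\nu}J_1^{1/\nu}.
\end{equation}
\end{prop}

\subsection{Riccati identities}
Choose a parallel orthonormal frame $e_1,\dots,e_n$ along $\gamma$ with $\gamma'=d(x,y)\,e_n$. Let $E(t)$ be the matrix of $(dF_t)_x$ in this frame. Then $A:=E'E^{-1}=(a_{ij})$ is symmetric and satisfies $A'+A^2+R=0$. Here $R$ is the matrix of $R(\cdot,\gamma')\gamma'$, whose last row and column vanish. Define
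\[
h(t):=\int_0^t\sum_{i<n}a_{ii},\qquad l:=h-f_\gamma+f(x),\qquad D:=e^{cl},\qquad \overline D(t):=\exp\int_0^ta_{nn}.
\]
Since $1/(c\nu)=1-1/\nu$, we have
\begin{equation}\label{eq:splitting}
J_t^{1/\nu}=D(t)^{1-1/\nu}\,\overline D(t)^{1/\nu}.
\end{equation}
We also set
\[
Q_1:=\sum_{i<n}\sum_{j\leq n}a_{ij}^2-p\,(h')^2,\qquad Q_2:=(p-c)\Bigl(l'+\frac{p\eps}{p-c}f_\gamma'\Bigr)^2,
\]
with $Q_2:=0$ if $c=p$. Both are non-negative, the first by the Cauchy-Schwarz inequality. The next lemma needs no curvature assumption.

\begin{lem}\label{lem:Riccati}
The function $\overline D$ is concave, and
\[
L_\gamma D=c\,e^{2\lambda f_\gamma}D\,\bigl(K(\gamma)\,d(x,y)^2-\ric^N_f(\gamma',\gamma')-Q_1-Q_2\bigr).
\]
\end{lem}

\begin{proof}
The Riccati equation gives $\overline D''=-\overline D\sum_{j<n}a_{nj}^2\leq0$. It also gives $h''=-\ric_g(\gamma',\gamma')-p(h')^2-Q_1$, that is,
\[
l''=-\ric^N_f(\gamma',\gamma')+b_N(f_\gamma')^2-p(l'+f_\gamma')^2-Q_1.
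\]
By the definition of $D$,
\[
\frac{L_\gamma D}{c\,e^{2\lambda f_\gamma}D}=l''+2\lambda f_\gamma'l'+c(l')^2+K(\gamma)\,d(x,y)^2-\theta(f_\gamma')^2.
\]
After substituting $l''$, the terms that are quadratic in $(l',f_\gamma')$ add up to
\[
-(p-c)(l')^2-2p\eps\,l'f_\gamma'+(b_N-p-\theta)(f_\gamma')^2.
\]
This equals $-Q_2$ by \eqref{eq:parameters}.
\end{proof}

\subsection{Jacobian inequalities}
Suppose that $u_\gamma>0$ on $(0,1]$. By H\"older's inequality, \eqref{eq:beta sigma} and \eqref{eq:splitting},
\begin{align}\label{eq:Holder}
&\bigl(\sigma_0(t)D(0)+\sigma_1(t)D(1)\bigr)^{1-1/\nu}\bigl((1-t)\overline D(0)+t\overline D(1)\bigr)^{1/\nu}\\
&\qquad\geq(1-t)\,\beta_{1-t}(y,x)^{1/\nu}J_0^{1/\nu}+t\,\beta_t(x,y)^{1/\nu}J_1^{1/\nu}.\notag
\end{align}
Equality holds when the vectors $(\sigma_0(t)D(0),\sigma_1(t)D(1))$ and $((1-t)\overline D(0),t\overline D(1))$ are proportional.

\begin{proof}[Proof of Proposition \ref{prop:Jacobian}]
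Lemma \ref{lem:Riccati} gives $L_\gamma D\leq0$. By Lemma \ref{lem:comparison}, we have $u_\gamma>0$ on $(0,1]$ and $D(t)\geq\sigma_0(t)D(0)+\sigma_1(t)D(1)$. As $\overline D$ is concave, \eqref{eq:splitting} shows that $J_t^{1/\nu}$ is at least the left side of \eqref{eq:Holder}.
\end{proof}

\section{Displacement convexity}\label{sec:convexity}

\subsection{Curvature bounds imply displacement convexity}

\begin{prop}\label{prop:forward}
Assume $\ric^N_f\geq K$. For $\mu_0,\mu_1\in P_2^{ac}(M)$ and $t\in(0,1)$, we have for $\mu_0$-almost every $x$, with $y=F_1(x)$,
\begin{equation}\label{eq:density}
\rho_t(F_t(x))^{-1/\nu}\geq(1-t)\Bigl(\frac{\beta_{1-t}(y,x)}{\rho_0(x)}\Bigr)^{1/\nu}+t\Bigl(\frac{\beta_t(x,y)}{\rho_1(y)}\Bigr)^{1/\nu}.
\end{equation}
Furthermore, $(M,d,m)$ has $(K,N)$-twisted curvature bound.
\end{prop}

\begin{proof}
Dividing \eqref{eq:Jacobian} by $\rho_0(x)^{1/\nu}$ and using \eqref{eq:MA} yields \eqref{eq:density}. Next,
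\[
U_m(\mu_t)=\int_M\varphi_U\bigl(\rho_t(F_t(x))^{-1/\nu}\bigr)\,d\mu_0(x).
\]
Since $\varphi_U$ is non-increasing and convex, \eqref{eq:convexity} follows by applying it to \eqref{eq:density} and integrating.
\end{proof}

\subsection{Displacement convexity implies curvature bounds}
For $U=H$ and $t=1/2$, inequality \eqref{eq:convexity} reads
\begin{equation}\label{eq:Renyi}
\int_M\rho_{1/2}^{1-1/\nu}dm\geq\frac12\int_{M\times M}\biggl[\Bigl(\frac{\beta_{1/2}(y,x)}{\rho_0(x)}\Bigr)^{1/\nu}+\Bigl(\frac{\beta_{1/2}(x,y)}{\rho_1(y)}\Bigr)^{1/\nu}\biggr]d\pi.
\end{equation}
We prove the converse in a local form, which is needed in Section \ref{sec:stability}.

\begin{prop}\label{prop:converse}
Suppose that for some $r>0$, inequality \eqref{eq:Renyi} holds whenever $\mu_0,\mu_1$ have bounded densities and disjoint supports whose union has diameter at most $r$. Then $\ric^N_f\geq K$.
\end{prop}

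\begin{proof}
Assume that $\ric^N_f(v,v)<K(x)$ for a unit vector $v$ at $x$. If $c<p$, define $\alpha\in\R$ by
\[
(n-1)\alpha-df(v)=-\frac{p\eps}{p-c}\,df(v),
\]
and if $c=p$, put $\alpha:=0$. Fix $\phi_1,\phi_2\in C_c^\infty(M)$ such that, at $x$,
\[
\nabla\phi_1=v,\quad \Hess\phi_1=\alpha(g-v^\flat\otimes v^\flat),\quad \nabla\phi_2=0,\quad \Hess\phi_2=v^\flat\otimes v^\flat.
\]
Consider $\phi:=\delta\phi_1+a\phi_2$ for small $\delta>0$ and $a\in\R$. We use the notation of Section \ref{sec:key} along $\gamma(t)=\exp_x(t\delta v)$.

The matrix $A(t)$ is block diagonal, and $\overline D(t)=1+at$. The block orthogonal to $\gamma'$ is $\delta V(\delta t)$, where $V$ solves the Riccati equation along the unit speed geodesic with $V(0)=\alpha I$. In particular, $D$ does not depend on $a$. The choice of $\alpha$ gives $Q_1(0)=Q_2(0)=0$, so $Q_1+Q_2=o(\delta^2)$ uniformly on $[0,1]$. By Lemma \ref{lem:Riccati}, $L_\gamma D>0$ on $[0,1]$ for small $\delta$.

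As $\delta\to0$, we have $u_\gamma(t)\to t$ in $C^1$, $\sigma_0(1/2)\to1/2$, $\sigma_1(1/2)\to1/2$ and $D(1)\to1$. For small $\delta$, Lemma \ref{lem:comparison} (2) therefore gives
\[
D(1/2)<\sigma_0(1/2)D(0)+\sigma_1(1/2)D(1).
\]
Now choose $a:=\sigma_1(1/2)D(1)/\sigma_0(1/2)-1$, which tends to $0$ with $\delta$. Then \eqref{eq:Holder} is an equality at $t=1/2$. Since $\overline D$ is affine, we obtain at $z=x$
\begin{equation}\label{eq:reverse}
J_{1/2}(z)^{1/\nu}<\tfrac12\beta_{1/2}(F_1(z),z)^{1/\nu}+\tfrac12\beta_{1/2}(z,F_1(z))^{1/\nu}J_1(z)^{1/\nu}.
\end{equation}

Fix $\delta<r$ so small that $\phi$ is $d^2/2$-convex and each $F_t$ is a diffeomorphism. By continuity, \eqref{eq:reverse} holds for all $z$ in a small ball $B$ about $x$. Let $\mu_0:=m|_B/m(B)$ and $\mu_1:=(F_1)_\#\mu_0$. If $B$ is small, this pair is of the kind allowed in the hypothesis. Multiply \eqref{eq:reverse} by $m(B)^{1/\nu}$ and integrate against $\mu_0$. By \eqref{eq:MA}, the result contradicts \eqref{eq:Renyi}.
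\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:characterization}]
Proposition \ref{prop:forward} shows that (1) implies (2). Since $H\in\mathcal{DC}_\nu$, (2) implies (3). Proposition \ref{prop:converse} shows that (3) implies (1).
\end{proof}

\begin{rem}\label{rem:KS}
Kuwae and Sakurai \cite{KS} ask whether their assumption $\eps\neq0$ for $N\neq1,n$ can be dropped. It cannot. For $\eps=0$ their coefficient does not depend on $N$, so their condition characterizes a bound on $\ric^1_f$. On Euclidean space with $e^{pf}=(1+|x|^2)^{1/2}$ we have $\ric^1_f\geq0$, because $e^{pf}$ is convex. But if $b_N<p$, the radial eigenvalue of $\ric^N_f$ is $(b_N-p)(n-1)^2|x|^{-2}+O(|x|^{-4})$, which is eventually negative. The term containing $\theta$ in \eqref{eq:operator} is the correction needed in this case.
\end{rem}

\subsection{Interpolation inequalities}
For $X,Y\subset M$, let $Z_t(X,Y)$ be the set of points $\gamma(t)$, where $\gamma:[0,1]\to M$ is a minimal geodesic from $X$ to $Y$. As in \cite{St2}, \cite{S}, we obtain a Brunn-Minkowski inequality.

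\begin{cor}\label{cor:BM}
Assume $\ric^N_f\geq K$. For compact $X,Y\subset M$ of positive measure and $t\in(0,1)$,
\[
m(Z_t(X,Y))^{1/\nu}\geq(1-t)\bigl(m(X)\inf\beta_{1-t}(y,x)\bigr)^{1/\nu}+t\bigl(m(Y)\inf\beta_t(x,y)\bigr)^{1/\nu},
\]
where the infima are over $(x,y)\in X\times Y$ with $y\notin\cut x$.
\end{cor}

\begin{proof}
Apply \eqref{eq:convexity} with $U=H$ to the normalized restrictions of $m$ to $X$ and $Y$. Since $\mu_t$ is concentrated on $Z_t(X,Y)$, Jensen's inequality gives $\int\rho_t^{1-1/\nu}dm\leq m(Z_t(X,Y))^{1/\nu}$.
\end{proof}

\section{Stability}\label{sec:stability}

We follow the pattern of the stability proofs in \cite{LV1}, \cite{St2}, \cite{K}. The additional point is that $f_i$ converges only in measure, while the coefficients see $f_i$ along individual geodesics. The density estimate \eqref{eq:density} takes care of this.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy} (1)]
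Let $(g_i,f_i)$ converge boundedly to $(g,f)$, with $\ric^N_{g_i,f_i}\geq K$. Fix an admissible pair with $\theta=0$. Below, $C$ denotes constants independent of $i$.

For any continuous curve $\gamma:[0,1]\to M$, consider the system
\[
u'=e^{-2\lambda f_i(\gamma)}w,\qquad w'=-c\,e^{2\lambda f_i(\gamma)}K(\gamma)\,d_i(\gamma(0),\gamma(1))^2u,
\]
with $u(0)=0$ and $w(0)=1$. Put $\beta^i_t(\gamma):=(u(t)/(t\,u(1)))^{1/c}$, and define $\beta_t(\gamma)$ likewise from $(d,f)$. On minimal geodesics these are the twisted coefficients, because $\theta=0$. There is $r>0$, independent of $i$, such that $1/2\leq w\leq3/2$ whenever $d(\gamma(0),\gamma(1))\leq r$. For such curves $u(t)/t$ is bounded above and below. Together with Gronwall's lemma, this gives
\begin{gather}
C^{-1}\leq\beta^i_t(\gamma)\leq C,\qquad C^{-1}\leq\beta_t(\gamma)\leq C\qquad(0<t<1),\label{eq:beta bound}\\
|\beta^i_{1/2}(\gamma)-\beta_{1/2}(\gamma)|\leq C\int_0^1|f_i-f|(\gamma(s))\,ds+C\sup|d_i-d|.\label{eq:beta difference}
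\end{gather}
On these curves $\beta_{1/2}$ is continuous in the uniform topology.

Let $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$ have bounded densities and be supported in a common set of diameter at most $r$. By Proposition \ref{prop:converse}, it suffices to prove \eqref{eq:Renyi} for them. Let $\Pi_i$ be the law on $C([0,1],M)$ of the geodesics of the $g_i$-optimal transport from $\mu_0$ to $\mu_1$. Let $\rho^i_tm_i$ be its marginal at time $t$.

The curves are equi-Lipschitz, so the sequence $(\Pi_i)$ is tight. Since $d_i\to d$ uniformly, any limit is concentrated on minimal $g$-geodesics and induces an optimal coupling. By the uniqueness in Theorem \ref{thm:transport}, $\Pi_i$ converges weakly to the corresponding law $\Pi$ for $g$.

From \eqref{eq:density} and \eqref{eq:beta bound} we get $\rho^i_t\leq C$ for all $t$. Consequently
\[
\int\!\!\int_0^1|f_i-f|(\gamma(s))\,ds\,d\Pi_i(\gamma)\leq C\int_M|f_i-f|\,dm\to0.
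\]
Hence $\int|\beta^i_{1/2}-\beta_{1/2}|\,d\Pi_i\to0$ by \eqref{eq:beta difference}, and the same holds for the reversed curves.

Inequality \eqref{eq:Renyi} holds for $(g_i,f_i)$, and we pass to the limit on each side. For $j=0,1$, the functions $(\rho^i_j)^{-1/\nu}$ tend to $\rho_j^{-1/\nu}$ in $L^1(\mu_j)$. The endpoint marginals of $\Pi_i$ are fixed and the coefficients are bounded. So on the right side we may replace $(\rho^i_j)^{-1/\nu}$ by a fixed continuous function close to $\rho_j^{-1/\nu}$ in $L^1(\mu_j)$, with an error that is uniformly small for large $i$. The previous paragraph and $\Pi_i\to\Pi$ then show that the right side converges to that of \eqref{eq:Renyi} for $(g,f)$.

On the left side, the functions $\widetilde\rho_i:=\rho^i_{1/2}\,dm_i/dm$ are bounded and converge weakly in $L^2(m)$ to $\rho_{1/2}$. As $dm_i/dm\to1$ boundedly in measure,
\[
\limsup_{i\to\infty}\int_M(\rho^i_{1/2})^{1-1/\nu}dm_i=\limsup_{i\to\infty}\int_M\widetilde\rho_i^{\,1-1/\nu}dm\leq\int_M\rho_{1/2}^{1-1/\nu}dm.
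\]
The last step holds because a continuous concave functional is weakly upper semi-continuous. This proves \eqref{eq:Renyi}.
\end{proof}

\section{Flexibility}\label{sec:flexibility}

Throughout this section $N\in(1,n)$ and $b:=b_N$, so that $1/b<n-1$. Recall that the tensor $\ric^N_{g,f}$ is unchanged when $g$ is multiplied by a constant. For a warped product $d\xi^2+r(\xi)^2g_{\mathbb S^{n-1}}$ with $f=f(\xi)$, its radial and tangential eigenvalues are
\begin{equation}\label{eq:warped}
-(n-1)\frac{r_{\xi\xi}}r+f_{\xi\xi}+bf_\xi^2,\qquad -\frac{r_{\xi\xi}}r+(n-2)\frac{1-r_\xi^2}{r^2}+\frac{f_\xi r_\xi}r.
\end{equation}

\subsection{A local model}

\begin{prop}\label{prop:model}
There are a smooth metric $g_*$ and a smooth function $f_*$ on $\R^n$ such that:
\begin{enumerate}
\item outside a compact subset of the open unit ball, $g_*$ is Euclidean and $f_*=0$;
\item $\ric^N_{g_*,f_*}\geq0$ on $\R^n$, and $\ric^N_{g_*,f_*}>0$ at the origin.
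\end{enumerate}
\end{prop}

\begin{proof}
After a dilation and a rescaling, any compact set will do in (1). Let $r=e^s$ be the Euclidean radius. We look for the pair in the form
\[
g_*=e^{-2Y(s)}dr^2+r^2g_{\mathbb S^{n-1}},\qquad f_*=-\int_s^\infty w,
\]
where $Y$ and $w$ are smooth functions of $s$ that vanish for large $s$. Differentiation in arclength is $\partial_\xi=e^{Y-s}\partial_s$. Hence the eigenvalues \eqref{eq:warped} are $e^{2Y-2s}$ times
\begin{align*}
\mathcal R&:=w'-(n-1-w)Y'+w(bw-1),\\
\mathcal T&:=w-Y'-(n-2)(1-e^{-2Y}),
\end{align*}
respectively. Choose a constant $w_*$ with
\[
\max\{1/b,\,n-2\}<w_*<n-1.
\]
This is the only place where $N>1$ is used. Then choose $\tau>0$ and $S\geq1$ such that
\begin{gather*}
\tau\leq w_*-(n-2),\qquad (n-1-w_*)\tau\leq w_*(bw_*-1),\\
S\geq2(n-2),\qquad (n-1-w_*)S\geq3w_*.
\end{gather*}
Take $s_0$ with $1/b<e^{2s_0}<w_*$, and let $s_1>s_0+1$ be large. We define $Y$ and $w$ on three intervals.

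\textit{The interval $(-\infty,s_0+1]$.} Put $Y=0$. Let $w$ be non-decreasing, equal to $e^{2s}$ for $s\leq s_0$, and equal to $w_*$ near $s_0+1$. Then $\mathcal T=w>0$. For $s\leq s_0$ we have $\mathcal R=w+bw^2>0$, and for $s\geq s_0$ we have $\mathcal R\geq w(bw-1)>0$. Near the origin, $g_*$ is Euclidean and $f_*=\mathrm{const}+r^2/2$. So the pair is smooth there, and $\ric^N_{g_*,f_*}=g_*$ at the origin.

\textit{The interval $[s_1,\infty)$.} Let $w$ decrease from $w_*$ to $0$ within $[s_1,s_1+1]$, with $|w'|\leq2w_*$. We take it equal to $w_*$ near $s_1$ and to $0$ from $s_1+1$ on. Put $Y(s):=\zeta(s_1+3-s)$, where $\zeta(t)=e^{St-1/t}$ for $t>0$ and $\zeta(t)=0$ for $t\leq0$. Then $Y\geq0$ and $Y'\leq-SY$, so
\[
\mathcal T\geq SY-2(n-2)Y\geq0.
\]
On $[s_1,s_1+1]$ we have $Y\geq1$, hence $Y'\leq-S$ and
\[
\mathcal R\geq-2w_*+(n-1-w_*)S-w_*\geq0.
\]
For $s\geq s_1+1$ we have $\mathcal R=-(n-1)Y'\geq0$.

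\textit{The interval $[s_0+1,s_1]$.} Put $w=w_*$. The value $Y(s_1)=\zeta(3)$ does not depend on $s_1$, and $Y'(s_1)<0$. So if $s_1$ is large enough, the two pieces of $Y$ can be joined smoothly with $Y'\leq\tau$. Then
\[
\mathcal R\geq w_*(bw_*-1)-(n-1-w_*)\tau\geq0,\qquad \mathcal T\geq w_*-\tau-(n-2)\geq0.
\]

Finally, $Y=w=0$ for $s\geq s_1+3$, which gives (1).
\end{proof}

\subsection{Spreading the curvature}
In the following conformal change, the weight is adjusted so that the Hessian of the conformal factor cancels.

\begin{lem}\label{lem:conformal}
There is $C_0=C_0(n,N)$ such that, for any $(g,f)$ and any smooth $u$, the pair $g'=e^{2u}g$, $f'=f+(n-2)u$ satisfies
\[
\ric^N_{g',f'}\geq\ric^N_{g,f}-\bigl(\Delta u+C_0|df||du|+C_0|du|^2\bigr)g.
\]
Here $\Delta=\operatorname{trace}\Hess$, and all terms in the bracket refer to $g$.
\end{lem}

\begin{proof}
We use the standard formulas
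\begin{align*}
\ric_{g'}&=\ric_g-(n-2)(\Hess u-du\otimes du)-\bigl(\Delta u+(n-2)|du|^2\bigr)g,\\
\Hess_{g'}f'&=\Hess f'-du\otimes df'-df'\otimes du+\langle du,df'\rangle g.
\end{align*}
Adding these and $b\,df'\otimes df'$, we find
\begin{align*}
\ric^N_{g',f'}=\ric^N_{g,f}&-\bigl(\Delta u-\langle du,df\rangle\bigr)g\\
&+\bigl(b(n-2)-1\bigr)\bigl(du\otimes df+df\otimes du+(n-2)\,du\otimes du\bigr).
\end{align*}
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy} (2)]
Fix $\eta\in(0,1/4)$, and let $\ell>0$ be small. The letter $C$ denotes constants depending only on $n$ and $N$. The positive constants $C_1,C_2,\dots$, $c_1,c_2,\dots$ and $r_1$ may depend also on $g,f,\eta$, but not on $\ell$.

\textit{Step 1: inserting the model.}
Put $\widehat g:=\ell^{-2}g$. Choose a maximal set $\{x_j\}$ of points at mutual $\widehat g$-distance at least $1$. Let $\varrho_j$ be the $\widehat g$-distance from $x_j$, and write $B_j(r):=\{\varrho_j<r\}$. The balls $B_j(1)$ cover $M$, and the balls $B_j(1/2)$ are disjoint. For small $\ell$, each point lies in at most $C$ of the balls $B_j(3)$.

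In $\widehat g$-normal coordinates $z$ on $B_j(4)$, the functions $\widehat g_{kl}-\delta_{kl}$ and $f-f(x_j)$ are $O(\ell)$ in $C^2$, uniformly in $j$. On $B_j(\eta)$ define
\[
\widetilde g_{kl}(z):=\widehat g_{kl}(z)+(g_*)_{kl}(z/\eta)-\delta_{kl},\qquad \widetilde f(z):=f(z)+f_*(z/\eta),
\]
and outside these balls put $(\widetilde g,\widetilde f):=(\widehat g,f)$. For small $\ell$ this is a smooth pair, and
\begin{equation}\label{eq:bilip}
C^{-1}\widehat g\leq\widetilde g\leq C\widehat g,\qquad|\widetilde f-f|\leq C.
\end{equation}
On $B_j(\eta)$ it differs by $O(\ell)$ in $C^2$ from a rescaled copy of the model, up to an additive constant in the weight. Elsewhere $\ric^N_{\widetilde g,\widetilde f}=\ric^N_{g,f}$ is $O(\ell^2)$ with respect to $\widehat g$. By Proposition \ref{prop:model}, there is $r_1\in(0,\eta)$ such that, for small $\ell$,
\begin{equation}\label{eq:almost}
\ric^N_{\widetilde g,\widetilde f}\geq-C_1\ell\,\widetilde g\quad\text{on }M,\qquad \ric^N_{\widetilde g,\widetilde f}\geq c_1\widetilde g\quad\text{on }\Omega:=\bigcup_jB_j(r_1).
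\end{equation}

\textit{Step 2: a barrier.}
In this step, norms and Laplacians refer to $\widetilde g$. The tensor $\widetilde g-\widehat g$ is bounded in $C^1$ with respect to $\widehat g$, independently of $\ell$. So $|d\widetilde f|\leq C_2$ on $M$, and on $\{r_1\leq\varrho_j\leq3\}$ we have
\[
C^{-1}\leq|d\varrho_j|\leq C,\qquad|\Delta\varrho_j|\leq C_2.
\]
For $\Lambda>6$, let $\psi$ be a smooth function on $[0,\infty)$ that is constant near $0$, equals $e^{-\Lambda/(3-r)}$ on $[r_1,3)$, and vanishes on $[3,\infty)$. On $[r_1,3)$ we have $\psi'<0$ and
\[
\frac{\psi''}{|\psi'|}=\frac{\Lambda-2(3-r)}{(3-r)^2}\geq\frac{\Lambda-6}9.
\]
Put $W:=\sum_j\psi(\varrho_j)$. If $\Lambda$ is large, independently of $\ell$, then on $M\setminus\Omega$
\begin{align}\label{eq:barrier}
\Delta W-C_0|d\widetilde f||dW|&\geq\sum_j\bigl(C^{-2}\psi''(\varrho_j)-C_3|\psi'(\varrho_j)|\bigr)\\
&\geq\sum_j|\psi'(\varrho_j)|\geq c_2.\notag
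\end{align}
The last inequality holds because $\varrho_j\in[r_1,1]$ for some $j$. Fix such a $\Lambda$. By the bound on overlaps, $|W|+|dW|+|\Delta W|\leq C_4$ on $M$.

\textit{Step 3: the conformal change.}
Let $u:=-\sqrt\ell\,W$, and define
\[
g_{\eta,\ell}:=\ell^2e^{2u}\widetilde g,\qquad f_{\eta,\ell}:=\widetilde f+(n-2)u.
\]
Combining Lemma \ref{lem:conformal} with \eqref{eq:almost} and \eqref{eq:barrier}, we obtain
\[
\ric^N_{g_{\eta,\ell},f_{\eta,\ell}}\geq
\begin{cases}
(c_2\sqrt\ell-C_5\ell)\,\widetilde g&\text{on }M\setminus\Omega,\\
(c_1-C_5\sqrt\ell)\,\widetilde g&\text{on }\Omega.
\end{cases}
\]
Therefore, for small $\ell$,
\begin{equation}\label{eq:large}
\ric^N_{g_{\eta,\ell},f_{\eta,\ell}}\geq c_3\,\ell^{-3/2}g_{\eta,\ell}.
\end{equation}

\textit{Step 4: convergence.}
As $\ell\to0$, we have $u\to0$ uniformly. The pair $(\ell^2\widetilde g,\widetilde f)$ equals $(g,f)$ outside the balls $B_j(\eta)$. Their total $g$-volume is at most $C\eta^n\vol M$, since the $B_j(1/2)$ are disjoint.

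Let $d'$ be the distance of $\ell^2\widetilde g$. For both $g$ and $\ell^2\widetilde g$, each $B_j(\eta)$ has diameter at most $C\eta\ell$, and a curve joining two different such balls has length at least $\ell/2$. A minimal geodesic of either metric has length at most $C\diam(M,g)$. It therefore meets at most $1+C\diam(M,g)/\ell$ of the balls. Going along it, replace the portion between the first entry into a ball and the last exit from that ball by a shortest curve for the other metric. The remaining portions have the same length in both metrics. This gives
\[
|d'-d|\leq C\eta\,\bigl(\ell+\diam(M,g)\bigr).
\]

Now take $\eta_i\to0$. Choose $\ell_i\to0$ so small that $\sup|u|\leq1/i$ and the constant in \eqref{eq:large} is at least $i$. By \eqref{eq:bilip} and the estimates of this step, the pairs $(g_{\eta_i,\ell_i},f_{\eta_i,\ell_i})$ converge boundedly to $(g,f)$, with a constant depending only on $n$ and $N$.
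\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
The first assertion is contained in Theorem \ref{thm:dichotomy} (2). Every compact length space is a Gromov-Hausdorff limit of closed Riemannian surfaces \cite{C}. Taking products with small flat tori, it is also a limit of closed $n$-manifolds. A probability measure on the limit can be approximated weakly by finitely supported ones. These can be moved to the approximating manifolds and then replaced by measures with smooth positive densities. Theorem \ref{thm:dichotomy} (2) and a diagonal argument finish the proof.
\end{proof}

We end by showing that the Brunn-Minkowski inequality fails by an arbitrarily large factor, even when $f$ is bounded.

\begin{prop}\label{prop:failure}
There is $C=C(n,N)>0$ with the following property. For all $K\in\R$ and $a>0$, there is a closed weighted $n$-manifold with
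\[
\ric^N_f\geq K,\qquad|f|\leq C,\qquad\diam M\leq5,
\]
containing compact sets $X,Y$ of positive measure such that
\[
m(Z_{1/2}(X,Y))\leq a\min\{m(X),m(Y)\}.
\]
If $n\geq3$, then $C$ can be taken to be any positive number.
\end{prop}

\begin{proof}
Let $M=(\R/8\mathbb Z)\times\mathbb S^{n-1}$ and $g=d\xi^2+\tau^2e^{2u(\xi)}g_{\mathbb S^{n-1}}$. We always take $\tau$ so small that the fibers have diameter at most $1/10$. Put
\[
X:=\{-3/2\leq\xi\leq-1\},\qquad Y:=\{1\leq\xi\leq3/2\}.
\]
For $x\in X$ and $y\in Y$ we have $d(x,y)\leq\xi(y)-\xi(x)+1/10$. Hence a midpoint has $\xi$-coordinate within $1/20$ of $(\xi(x)+\xi(y))/2$, and $Z_{1/2}(X,Y)\subset\{|\xi|\leq3/10\}$.

Let $u_0$ be a smooth function on $\R/8\mathbb Z$ that vanishes for $1\leq|\xi|\leq4$ and equals $-T$ for $|\xi|\leq1/2$, where $T$ is large. For $u=u_0$ and $f=0$,
\begin{equation}\label{eq:neck}
m(\{|\xi|\leq1/2\})<a\min\{m(X),m(Y)\}.
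\end{equation}
Approximate this pair by Theorem \ref{thm:dichotomy} (2). For large $i$, the $g_i$-midpoints of $X$ and $Y$ lie in $\{|\xi|\leq1/2\}$, and \eqref{eq:neck} holds for $m_i$. This proves the first assertion.

For $n\geq3$, let $\delta\in(0,1)$ and $\omega\in\pi\mathbb N$, and take instead
\[
f=\delta\sin\omega\xi,\qquad u=u_0+pf+v,\qquad v=-\tfrac18\,p(b-p)\,\delta^2\cos2\omega\xi.
\]
Then $m$ is a constant multiple of $e^{(n-1)(u_0+v)}d\xi\,d\vol_{\mathbb S^{n-1}}$. So \eqref{eq:neck} holds for large $T$, independently of $\delta,\omega,\tau$. By \eqref{eq:warped}, the radial eigenvalue is
\[
-(n-1)\bigl(u''+(u')^2\bigr)+f''+b(f')^2=\tfrac12(b-p)\delta^2\omega^2+O(\delta^3\omega^2)+O(\omega).
\]
The first error constant depends only on $n,N$, and the second also on $u_0$. Fix $\delta$ small, and then $\omega$ so large that this eigenvalue exceeds $K$. The tangential eigenvalue is $(n-2)\tau^{-2}e^{-2u}$ plus a function independent of $\tau$. It exceeds $K$ once $\tau$ is small.
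\end{proof}

The proof of Corollary \ref{cor:BM} works for any non-negative coefficients and any $\nu>1$. Hence any coefficients for which \eqref{eq:Renyi} holds on the manifold of Proposition \ref{prop:failure} have infimum at most $a$. For $N\in(1,n)$, therefore, no coefficients can be bounded away from zero in terms of $n,N,K$, the diameter and $\sup|f|$. For $N\notin(1,n)$, the coefficients with $\theta=0$ do have such a bound, by Sturm comparison in the variable $\int_0^te^{-2\lambda f_\gamma}$.

\end{document}
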